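\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Az}{\mathrm{A}_0}
\newcommand{\bw}[1]{\bigwedge\nolimits^{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Irrational GM threefolds with a decomposition of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
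We prove that the irrational Gushel--Mukai threefolds associated to the two $\mathcal{A}_7$-invariant EPW-sextics of Billi and Wawak admit an integral Chow decomposition of the diagonal, which a very general Gushel--Mukai threefold does not. We deduce that their integral Chow motive is built from Tate motives and ten CM elliptic curves.
\end{abstract}

\maketitle

\section*{Introduction}

We exhibit smooth complex Gushel--Mukai (GM) threefolds whose Chow group of zero-cycles is universally trivial. As far as we know, they are the first such examples. A smooth projective variety $X$ has \emph{universally trivial $\CH_0$} if $\deg\colon\CH_0(X_K)\to\ZZ$ is bijective for every field $K\supset\CC$. By \cite[Lemma 1.3]{ACP}, this is equivalent to the existence of a \emph{decomposition of the diagonal}
\begin{equation}\label{decomposition}
\Delta_X=X\times o+\Gamma\qquad\text{in }\CH_{\dim X}(X\times X),
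\end{equation}
where $o\in X$ and $\Gamma$ is supported on $D\times X$ for a proper closed subset $D\subset X$. Stably rational varieties have this property.

Billi and Wawak \cite{BW} found two Lagrangian subspaces $A_1,A_2\subset\bw3V_6$ whose EPW-sextics have automorphism group $\mathcal{A}_7$. Each gives a two-dimensional family of smooth GM threefolds, which they proved to be irrational. We write $\mathbb{A}$ for either of the two subspaces.

\begin{thm}\label{main}
Every smooth GM threefold associated to $\mathbb{A}$ has universally trivial $\CH_0$.
\end{thm}

As an application, we compute the Chow motive of these threefolds with integral coefficients. Let $\mathbb{L}$ be the Lefschetz motive.

\begin{cor}\label{motive}
Let $X$ be a smooth GM threefold associated to $\mathbb{A}$. There are elliptic curves $E_1,\dots,E_{10}$, with complex multiplication by orders of $\mathbb{Q}(\sqrt{-7})$, and an isomorphism of integral Chow motives
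\[
\mathfrak{h}(X)\cong\mathbf{1}\oplus\mathbb{L}\oplus\mathbb{L}^2\oplus\mathbb{L}^3\oplus\bigoplus_{i=1}^{10}\mathfrak{h}^1(E_i)\otimes\mathbb{L}.
\]
\end{cor}

The first explicit irrational GM threefolds are due to Debarre and Mongardi \cite{DM}. The recent preprint \cite{CCKKM} shows that even $X\times\PP^1$ is irrational for every smooth ordinary GM threefold $X$, so the question that remains is stable rationality. Using Voisin's degeneration method \cite{V15}, Hassett and Tschinkel \cite{HT} proved that a very general GM threefold has no decomposition of the diagonal, and hence is not stably rational. Theorem \ref{main} shows that this obstruction, unlike irrationality, does not persist on the whole family. The threefolds of \cite{BW} cannot be proved stably irrational by unramified cohomology over any field, nor by any degeneration argument that works by contradicting (\ref{decomposition}). We do not decide whether they are stably rational.

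The closest earlier results concern cubic threefolds. Smooth cubics with universally trivial $\CH_0$ were found by Voisin \cite{V17} and Colliot-Th\'el\`ene \cite{CT}, and stably rational ones by Tschinkel and Zhang \cite{TZ}. Voisin uses the geometry of cubics to reduce (\ref{decomposition}) to an identity in cohomology. Ottem \cite{O} showed that such a reduction fails for rationally connected threefolds in general, and we work directly with zero-cycles.

Our argument is an integral version of the group ring method of Inose and Mizukami \cite{IM}, in which rational quotients give relations on zero-cycles. The group $\mathcal{A}_7$ does not act on any of our threefolds. We prove, however, that for \emph{every} Lagrangian without decomposable vectors, the automorphism group of the EPW-sextic acts up to sign on the degree-zero zero-cycles of the associated GM threefolds (Theorem \ref{action}). This rests on the birational maps between period partners of Debarre and Kuznetsov \cite[Theorem 4.7]{DK}. It allows us to combine relations that come from different members of the family. One member has a rational quotient by $\ZZ/7\ZZ$ and another has a rational quotient by $\ZZ/6\ZZ$. No nonzero representation of $\mathcal{A}_7$ in characteristic $2$ satisfies both of the resulting relations, and the other primes are easier.

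The first section collects facts on zero-cycles, EPW-sextics and GM threefolds. In the second we construct the action on zero-cycles, and in the third we study cyclic quotients. The fourth contains the proofs of Theorem \ref{main} and Corollary \ref{motive}. The character values that we need are in the appendix.

\section{Preliminaries}

Varieties are integral and defined over $\CC$, and Chow groups have integral coefficients. The letter $K$ denotes an arbitrary field containing $\CC$.

\subsection{Zero-cycles}
For a smooth projective variety $Y$, let $\Az(Y_K)\subset\CH_0(Y_K)$ be the subgroup of classes of degree zero. Every zero-cycle on $Y_K$ is rationally equivalent to one supported in a given dense open subset. A rational map $f\colon Y\dashrightarrow Y'$ of smooth projective varieties acts on $\Az$ through the closure of its graph. On cycles supported where $f$ is defined, this action $f_*$ is the usual push-forward. Hence it is compatible with composition whenever the composite is defined.

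In particular $\Az(Y_K)$ is a birational invariant, and for an arbitrary variety we define it using any smooth projective model. It vanishes if $Y$ is rational, and it is unchanged when $Y$ is replaced by the projectivization of a vector bundle on $Y$.

\begin{lem}\label{cycles}
Let $Y$ and $Y'$ be varieties.
\begin{enumerate}
\item If a finite group $G$ acts faithfully on $Y$, then the endomorphism $\sum_{g\in G}g_*$ of $\Az(Y_K)$ factors through $\Az((Y/G)_K)$.
\item Suppose that $Y,Y'$ are smooth and projective and that $\Az(Y'_K)$ is killed by an integer $n>0$. Then algebraically equivalent correspondences in $\CH_{\dim Y}(Y\times Y')$ induce the same map $\Az(Y_K)\to\Az(Y'_K)$.
\item Suppose that $Y$ is rationally connected and birational to a hypersurface of $\CC^4$ whose equation has total degree at most $2$ in the last two variables. Then $2\Az(Y_K)=0$.
\end{enumerate}
\end{lem}

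\begin{proof}
(1) On cycles supported where the action is free, $\sum g_*$ is the push-forward to $Y/G$ followed by the pull-back.

(2) Over $\CC$, the group of algebraically trivial cycle classes is generated by images of Jacobians of curves, so it is divisible. The difference of the two correspondences is therefore $n$ times a correspondence.

(3) Project to the first two variables. If the generic fiber is not an open subset of a smooth conic, then $Y$ is birational to the product of $\PP^1$ and a surface. This surface is rationally connected, so $Y$ is rational. Otherwise, $Y$ is birational to a smooth conic bundle over an open subset of $\PP^2$, with a finite \'etale multisection $B$ of degree $2$. On a smooth conic over a field, any two divisors of degree $2$ are linearly equivalent. Apply this over the residue field of a closed point of $Y_K$. It shows that multiplication by $2$ is the push-forward to $\PP^2$ followed by the correspondence $B$. We conclude because $\Az(\PP^2_K)=0$.
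\end{proof}

\subsection{EPW-sextics and GM threefolds}\label{GM}
Let $V_6$ be a vector space of dimension $6$, and let $A\subset\bw3V_6$ be a Lagrangian subspace without decomposable vectors. Set
\[
Y_A[k]=\{[v]\in\PP(V_6)\mid\dim(A\cap(v\wedge\bw2V_6))\geq k\}.
\]
By results of O'Grady, $Y_A=Y_A[1]$ is an integral sextic, $Y_A[2]$ is an integral surface and $Y_A[3]$ is finite \cite[Theorem B.2]{DK}. The group $\Aut(Y_A)$ is the stabilizer of $A$ in $\PGL(V_6)$, and it is finite \cite[Proposition B.9]{DK}. The same statements hold for $A^\perp\subset\bw3V_6^\vee$, so
\[
S=Y_{A^\perp}[2]\smallsetminus Y_{A^\perp}[3]=\{V_5\subset V_6\mid\dim(A\cap\bw3V_5)=2\}
\]
is an irreducible surface. We write $V_s$ for the hyperplane given by $s\in S$.

Each $s\in S$ determines a smooth ordinary GM threefold
\[
X_s=W_s\cap Q_s,\qquad W_s=\Gr(2,V_s)\cap\PP^7,
\]
where $Q_s$ is a quadric. The pencil of linear equations of $\PP^7$ is $A\cap\bw3V_s$, via the isomorphism $\bw3V_s\cong\bw2V_s^\vee\otimes\det V_s$ \cite[Theorems 3.10 and 3.16, Proposition 3.13]{DK}. From now on, a GM threefold is a threefold of this form. Its Picard group is generated by the hyperplane class $H=-K_{X_s}$, and the fourfold $W_s$ is smooth \cite[Proposition 2.22]{DK}. The equations of $X_s$ depend algebraically on $s$. By \cite[Lemma 2.29 and Corollary 3.11]{DK},
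\begin{equation}\label{stabilizer}
\Aut(X_s)=\{g\in\Aut(Y_A)\mid g(V_s)=V_s\},
\end{equation}
where the right-hand side acts through $\Gr(2,V_s)$.

Let $\mathcal{U}$ be the tautological subbundle on $X_s$ and let $P_s=\PP(\mathcal{U})$ be its bundle of lines. The fibers of the natural morphism $q\colon P_s\to\PP(V_s)$ are described in \cite[Proposition 4.5]{DK}. Let $\Sigma_s\subset\PP(V_s)$ be the conic formed by the kernels of the skew forms in the pencil. Over $\Sigma_s$, the fibers are conics of $X_s$. Over the complement of $\Sigma_s$, the morphism $q$ is a family of quadrics in $\PP^1$, whose corank at $[v]$ is $\dim(A\cap(v\wedge\bw2V_6))$.

\subsection{The Lagrangians with an action of $\mathcal{A}_7$}
Take for $V_6$ a faithful irreducible representation of dimension $6$ of the triple cover $3.\mathcal{A}_7$. Then $\bw3V_6=A_1\oplus A_2$, where $A_1$ and $A_2$ are the two irreducible representations of $\mathcal{A}_7$ of dimension $10$.

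\begin{prop}[{\cite[Lemma 2.1, Propositions 2.2 and 2.3]{BW}}]\label{BWprop}
The subspace $\mathbb{A}\in\{A_1,A_2\}$ is Lagrangian and has no decomposable vectors. Moreover, $Y_{\mathbb{A}}[3]=\emptyset$ and $\Aut(Y_\mathbb{A})=\mathcal{A}_7$.
\end{prop}

Apart from published character tables, this is the only computer-assisted result used in the proofs of Theorem \ref{main} and Corollary \ref{motive}. The representation $V_6^\vee$ is the twist of $V_6$ by an outer automorphism, so $\mathbb{A}^\perp$ is projectively equivalent to $A_1$ or $A_2$. Hence $Y_{\mathbb{A}^\perp}[3]=\emptyset$, that is,
\begin{equation}\label{bound}
\dim(\mathbb{A}\cap\bw3V_5)\leq2\qquad\text{for every hyperplane }V_5\subset V_6.
\end{equation}
In particular, no special GM threefold is associated to $\mathbb{A}$.

\section{The action of $\Aut(Y_A)$ on zero-cycles}

In this section $A$ is any Lagrangian without decomposable vectors. The idea is to compare all the threefolds $X_s$ inside one variety on which $\Aut(Y_A)$ acts up to a covering involution. Let $f$ be an equation of $Y_A$, and consider
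\[
Z=\{w^2=f(v)\}\subset\PP(1^6,3),
\]
the double cover of $\PP(V_6)$ branched along $Y_A$. Let $\iota$ be its covering involution. The automorphisms of $Z$ that lift elements of $\Aut(Y_A)$ form a central extension
\[
1\to\langle\iota\rangle\to\widetilde{G}\to\Aut(Y_A)\to1.
\]
For $s\in S$, denote by $Z_s\subset Z$ the preimage of $\PP(V_s)$. The next lemma is the construction behind \cite[Theorem 4.7]{DK}, in the form that we need.

\begin{lem}\label{cover}
Let $s\in S$.
\begin{enumerate}
\item The variety $Z_s$ is normal, and $q$ lifts to a birational morphism $P_s\to Z_s$, unique up to $\iota$. Its exceptional locus does not dominate $X_s$.
\item For every hyperplane $V_4\subset V_s$, the preimage $D\subset Z_s$ of $\PP(V_4)$ is integral and birational to $X_s$. It meets the smooth locus of $Z_s$, and the inclusion induces an isomorphism $\Az(D_K)\to\Az((Z_s)_K)$.
\end{enumerate}
\end{lem}

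\begin{proof}
(1) The set $\Sigma_s\cup(Y_A[2]\cap\PP(V_s))$ has codimension at least $2$ in $\PP(V_s)$. Over its complement, $q$ is a flat double cover whose branch divisor has support $Y_A\cap\PP(V_s)$. This divisor is reduced because $P_s$ is smooth. If $h=q^*\mathcal{O}(1)$, then $K_{P_s}=-2h$. The preimage of a general line therefore has canonical class $h$, of degree $2$, and the Hurwitz formula shows that the branch divisor has degree $6$. So $f|_{V_s}$ is its reduced equation. It follows that $Z_s$ is normal and is the Stein factorization of $q$.

The exceptional locus is the union of the positive-dimensional fibers of $q$. These are the conics parametrized by the curve $\Sigma_s$ and some lines of $X_s$. Lines do not cover $X_s$, since their anticanonical degree is $1$.

(2) Let $\varphi\in V_s^\vee$ be an equation of $V_4$ and let $E=\{[U]\in X_s\mid U\subset V_4\}$. The linear forms in $\varphi\wedge V_s^\vee$ vanish on $E$. They are skew forms of rank at most $2$, while the nonzero equations of $\PP^7$ have rank $4$ because $W_s$ is smooth. Hence $E$ lies in four independent hyperplanes of $\PP^7$. Since $\Pic(X_s)=\ZZ H$, it has codimension at least $2$ in $X_s$.

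The Cartier divisor $D'=q^{-1}(\PP(V_4))$ is a section of $P_s\to X_s$ over $X_s\smallsetminus E$, and it has no component over $E$ for dimension reasons. So $D'$ is integral and $D'\to X_s$ is birational. As $Z_s$ is normal, $P_s\to Z_s$ is an isomorphism over the generic points of $D$. Thus $D$ is integral and birational to $D'$, and it meets the smooth locus of $Z_s$. Finally, in the sequence
\[
\Az(D'_K)\to\Az((P_s)_K)\to\Az((X_s)_K),
\]
the second map and the composite are bijective, hence so is the first map.
\end{proof}

Fix $K$ and set $M_s=\Az((Z_s)_K)$. Lemma \ref{cover} gives $M_s\cong\Az((X_s)_K)$.

\begin{lem}\label{six}
The involution $\iota$ acts on $M_s$ as $-1$, and $6M_s=0$.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{cycles}(1), since $Z_s/\langle\iota\rangle=\PP^4$.

By Lemma \ref{cover}(1), there is a dense open subset $X^\circ\subset X_s$ over which $P_s\to Z_s$ is an open immersion. Let $x$ be a closed point of $X^\circ_K$ with residue field $L$. The fiber of $P_s$ over $x$ is a curve $\ell\cong\PP^1_L$ in the smooth locus of $(Z_s)_L$. It maps isomorphically onto a line of $\PP(V_s)_L$, so it is given over this line by $w=c$, for a binary cubic form $c$. The curve $\iota(\ell)$ is given by $w=-c$. Hence $\ell$ carries an effective divisor $\xi$ of degree $3$ that is fixed pointwise by $\iota$: take $\{c=0\}$, or any such divisor if $c$ vanishes identically.

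For $z\in\ell(L)$ we obtain $3[z]=[\xi]=3\iota_*[z]$ on a smooth projective model containing the smooth locus. The push-forwards of the classes $[z]$ generate $\CH_0$ over $K$. Therefore $3=3\iota_*=-3$ on $M_s$.
\end{proof}

For distinct $s,u\in S$, Lemma \ref{cover}(2) applies to $D=Z_s\cap Z_u$ inside both $Z_s$ and $Z_u$. The two inclusions define an isomorphism
\[
\phi_{u,s}\colon M_s\xleftarrow{\ \sim\ }\Az(D_K)\xrightarrow{\ \sim\ }M_u .
\]
No choice is involved, so
\begin{equation}\label{formal}
\phi_{s,u}=\phi_{u,s}^{-1}\qquad\text{and}\qquad\gamma_*\circ\phi_{u,s}=\phi_{\gamma u,\gamma s}\circ\gamma_*\quad\text{for }\gamma\in\widetilde{G}.
\end{equation}

\begin{lem}\label{rigidity}
Let $s,t\in S$, not necessarily distinct. The map $\phi_{t,u}\circ\phi_{u,s}$ is independent of $u$ in a dense open subset of $S$.
\end{lem}

\begin{proof}
Fix the lifts $P_s\to Z_s$ and $P_t\to Z_t$. Over a dense open subset of $S\smallsetminus\{s,t\}$, the varieties $X_u$, $P_u$ and $Z_u$ form algebraic families. By Lemma \ref{cover}(1), a lift $P_u\to Z_u$ amounts to a square root of the ratio of two equations of the same branch divisor. These lifts can therefore be chosen in a family over an irreducible variety $S'$ which is \'etale over $S$. Then the birational maps
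\[
\beta_u\colon X_s\dashrightarrow Z_s\cap Z_u\dashrightarrow X_u\dashrightarrow Z_u\cap Z_t\dashrightarrow X_t
\]
form an algebraic family over $S'$. After shrinking $S'$, the closures of their graphs are the fibers of a flat family of subschemes of the fixed variety $X_s\times X_t$. They are thus algebraically equivalent, and $(\beta_u)_*$ is independent of $u$ by Lemmas \ref{cycles}(2) and \ref{six}. By construction, $(\beta_u)_*$ corresponds to $\phi_{t,u}\circ\phi_{u,s}$.
\end{proof}

\begin{thm}\label{action}
Let $A\subset\bw3V_6$ be a Lagrangian without decomposable vectors and let $K\supset\CC$ be a field. There are a $\widetilde{G}$-module $M$ and isomorphisms $M\cong\Az((X_s)_K)$, for all $s\in S$, such that:
\begin{enumerate}
\item $6M=0$ and $\iota$ acts as $-1$;
\item for every $s\in S$ and every $g\in\Aut(X_s)\subset\Aut(Y_A)$, the map $g_*$ corresponds to the action on $M$ of one of the two lifts of $g$ to $\widetilde{G}$.
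\end{enumerate}
\end{thm}

\begin{proof}
Let $\psi_{t,s}\colon M_s\to M_t$ be the map $\phi_{t,u}\circ\phi_{u,s}$ for general $u$. Since $S$ is irreducible, the same $u$ can be used for any finite number of pairs. Hence (\ref{formal}) gives
\[
\psi_{s,s}=\mathrm{id},\qquad\psi_{r,t}\circ\psi_{t,s}=\psi_{r,s},\qquad\gamma_*\circ\psi_{t,s}=\psi_{\gamma t,\gamma s}\circ\gamma_* .
\]
Let $\gamma\in\widetilde{G}$ act on $M_s$ by $\psi_{s,\gamma s}\circ\gamma_*$. This is a group action, because
\[
\psi_{s,\gamma s}\,\gamma_*\,\psi_{s,\gamma's}\,\gamma'_*=\psi_{s,\gamma s}\,\psi_{\gamma s,\gamma\gamma's}\,\gamma_*\gamma'_*=\psi_{s,\gamma\gamma's}\,(\gamma\gamma')_* .
\]
The same identities show that the maps $\psi_{t,s}$ are equivariant. They identify all the $M_s$ with a single $\widetilde{G}$-module $M$.

An element $\gamma$ that fixes $s$ acts on $M_s$ by $\gamma_*$, so (1) follows from Lemma \ref{six}. An automorphism $g$ of $X_s$ acts on $P_s$ compatibly with $q$, hence it acts on the Stein factorization $Z_s$. There it lifts the action of $g$ on $\PP(V_s)$, so it is the restriction of one of the two lifts of $g$ to $Z$. This proves (2).
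\end{proof}

\section{Cyclic quotients of GM threefolds}

Let $X=W\cap Q$ be a GM threefold. The smooth fourfold $W=\Gr(2,5)\cap\PP^7$ is unique up to $\PGL_5$, and $\Aut(W)$ is an extension of $\PGL_2$ by $\CC^4\rtimes\CC^*$ \cite[Theorem 6.6]{PV}. We may assume that $W$ is given in Pl\"ucker coordinates by $x_{14}+x_{25}=x_{24}+x_{35}=0$. Its open subset $\{x_{45}\neq0\}$ is the affine space of row spans of the matrices
\[
\begin{pmatrix}m_0&m_1&m_2&1&0\\ m_1&m_2&m_3&0&1\end{pmatrix}.
\]
On this chart, the eight coordinates of $\PP^7$ are
\begin{equation}\label{coordinates}
\begin{gathered}
1,\quad m_0,\quad m_1,\quad m_2,\quad m_3,\\
p_0=m_0m_2-m_1^2,\qquad p_1=m_0m_3-m_1m_2,\qquad p_2=m_1m_3-m_2^2 .
\end{gathered}
\end{equation}
We view the equation $Q$ of $X$ as a polynomial in the $m_i$ which is a quadratic form in these eight functions.

The matrices $\diag(\lambda,\lambda\mu,\lambda\mu^2,1,\mu^{-1})$ preserve $W$ and act by $m_i\mapsto\lambda\mu^im_i$. They form a maximal torus of the connected group $\Aut(W)$. Up to conjugation, an automorphism $g\in\Aut(X)\subset\Aut(W)$ of order $n$ is therefore given by
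\[
m_i\longmapsto\zeta^{a+ib}m_i,
\]
where $\zeta$ is a primitive $n$-th root of unity. We call $(a,b)\in\ZZ^2$ a \emph{type} of $g$. A type can be changed modulo $n$, and it can be multiplied by a unit modulo $n$ by changing $\zeta$. Give $m_i$ the weight $a+ib$. The functions (\ref{coordinates}) then have weights
\[
0,\quad a,\quad a+b,\quad a+2b,\quad a+3b,\quad 2a+2b,\quad 2a+3b,\quad 2a+4b.
\]
The \emph{width} of $(a,b)$ is the difference between the largest and the smallest of these integers. For instance, $(1,0)$ has width $2$, $(-3,2)$ has width $6$, and
\begin{equation}\label{width}
(a,1)\text{ has width at most }\max(4,\ 2a+4,\ -2a-2).
\end{equation}

\begin{lem}\label{narrow}
Suppose that $g\in\Aut(X)$ has order $n$ and admits a type $(a,b)$ of width less than $n$, with $a$ and $b$ coprime. Then $X/\langle g\rangle$ is rational.
\end{lem}

\begin{proof}
The weights define a faithful action of $\Gm$ on $W$, and $\langle g\rangle=\mu_n\subset\Gm$. Decompose $Q$ into homogeneous parts for these weights. Since $Q$ is an eigenvector of $g$, the weights that occur are congruent modulo $n$. They also lie in an interval of length less than $2n$, so at most two occur. Exactly two occur, because $\Aut(X)$ is finite. Thus $Q=Q_k+Q_{k+n}$, with both terms nonzero.

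The weights of the $m_i$ are coprime, so a monomial change of coordinates identifies the torus $\{m_0m_1m_2m_3\neq0\}$ with $\Gm^3\times\Gm$, where the first three coordinates have weight $0$ and the last one, $\tau$, has weight $1$. The threefold $X$ meets this torus because it spans $\PP^7$. It is defined there by
\[
\alpha+\beta\tau^n=0,
\]
where $\alpha$ and $\beta$ are nonzero functions on $\Gm^3$. The quotient by $\mu_n$ is the irreducible hypersurface $\alpha+\beta\tau'=0$, with $\tau'=\tau^n$. It projects birationally to $\Gm^3$.
\end{proof}

\begin{prop}\label{prime}
The quotient of a GM threefold by an automorphism of prime order $p\geq7$ is rational.
\end{prop}

\begin{proof}
Every point of $\PP^1(\mathbb{F}_p)$ is represented by one of the pairs
\[
(1,0),\qquad(-3,2),\qquad(a,1)\ \text{ with }-\tfrac{p+1}{2}\leq a\leq\tfrac{p-5}{2}.
\]
Indeed, the listed values of $a$ give all residues modulo $p$ except $\frac{p-3}{2}\equiv-\frac32$. By (\ref{width}), all these pairs have width at most $\max(6,p-1)<p$. We conclude by Lemma \ref{narrow}.
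\end{proof}

\begin{prop}\label{order6}
Let $g\in\Aut(X_s)$ have order $6$. Suppose that a linear lift of $g$ has a repeated eigenvalue on $V_s$, and that the ratio of its two eigenvalues on $A\cap\bw3V_s$ is a primitive sixth root of unity. Then $X_s/\langle g\rangle$ is rational, and $\Az((X_s/\langle g^3\rangle)_K)$ is killed by $2$.
\end{prop}

\begin{proof}
Let $(a,b)$ be a type of $g$. The ratio of its eigenvalues on the equations $x_{14}+x_{25}$ and $x_{24}+x_{35}$ is $\zeta^{\pm b}$. Hence $b$ is a unit modulo $6$, and we may take $b=1$. Up to a common factor, the eigenvalues on $V_s$ are
\[
\zeta^a,\quad\zeta^{a+1},\quad\zeta^{a+2},\quad1,\quad\zeta^{-1}.
\]
Two of them coincide, so we may take $a\in\{0,-1,-2,-3\}$. The width is at most $4$ by (\ref{width}), and Lemma \ref{narrow} gives the first statement.

The involution $g^3$ multiplies $m_i$ by $(-1)^{a+i}$. Using the symmetry $m_i\leftrightarrow m_{3-i}$ if necessary, we may assume that it fixes $1,m_0,m_2,p_0,p_2$ and changes the sign of $m_1,m_3,p_1$. Put $y=m_3/m_1$ and $z=p_1/m_1$. From (\ref{coordinates}) we get
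\[
m_2=ym_0-z,\qquad p_2=zm_2-yp_0,\qquad m_1^2=m_0m_2-p_0 .
\]
Hence $(y,z,m_0,m_1)$ are coordinates on $\{m_1\neq0\}$, and $(y,z,m_0,p_0)$ are coordinates on its quotient by $g^3$. As polynomials in $(m_0,p_0)$ over $\CC[y,z]$, the five invariant functions above have degree at most $1$, and $m_1^2$ has degree $2$. The three anti-invariant ones are $m_1$, $ym_1$ and $zm_1$.

The equation $Q$ is invariant or anti-invariant under $g^3$. Accordingly, $Q$ or $Q/m_1$ is a polynomial in $y,z,m_0,p_0$ of degree at most $2$ in $(m_0,p_0)$. One of its irreducible factors defines a birational model of $X_s/\langle g^3\rangle$, and Lemma \ref{cycles}(3) applies.
\end{proof}

\section{The decomposition of the diagonal}

We now take $A=\mathbb{A}$. We first find two members of the family to which the previous section applies.

\begin{lem}\label{fixed}
Let $\rho,g\in\mathcal{A}_7$ have orders $7$ and $6$ respectively. Then $\rho$ fixes a point of $S$, and $g$ fixes a point of $S$ at which the hypotheses of Proposition \ref{order6} hold.
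\end{lem}

\begin{proof}
We record eigenvalues by their exponents, called weights. The multiplicities are in Table \ref{weights}.

The weights of $\rho$ on $V_6$ are $1,\dots,6$. Let $V_5$ be the sum of the eigenlines of weights $1,\dots,5$. Modulo $7$ we have
\[
1+2+5\equiv1+3+4\equiv1,\qquad1+3+5\equiv2+3+4\equiv2 .
\]
In each of the weights $1$ and $2$, the eigenspaces of $\bw3V_5$ and $\mathbb{A}$ have dimension $2$, and that of $\bw3V_6$ has dimension $3$. So $\mathbb{A}\cap\bw3V_5$ contains nonzero vectors of both weights, and $V_5\in S$ by (\ref{bound}).

The weights of $g$ on $V_6$ are $0,0,1,2,4,5$. Let $V_5$ be the invariant hyperplane with weights $0,0,1,2,5$. In weight $1$, the eigenspaces of $\bw3V_5$, $\mathbb{A}$ and $\bw3V_6$ have dimensions $3$, $2$ and $4$. In weight $2$, they have dimensions $2$, $1$ and $2$. So $\mathbb{A}\cap\bw3V_5$ contains nonzero vectors of weights $1$ and $2$, and they span it by (\ref{bound}). Thus $V_5\in S$. The ratio of the two eigenvalues is a primitive sixth root of unity, and the weight $0$ is repeated on $V_5$.
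\end{proof}

\begin{lem}\label{modules}
Let $\rho\in\mathcal{A}_7$ have order $7$ and let $g=(1\,2\,3)(4\,5)(6\,7)$. An $\mathbb{F}_2[\mathcal{A}_7]$-module killed by both $N_\rho=\sum_{i=0}^6\rho^i$ and $N_g=\sum_{i=0}^5g^i$ is zero.
\end{lem}

\begin{proof}
Extend scalars to $\overline{\mathbb{F}}_2$. A nonzero module has a nonzero finite-dimensional submodule, hence a simple one. So it is enough to exclude simple modules. Since $7$ is odd, $N_\rho$ is the projector onto the $\rho$-invariants. By Table \ref{brauer}, the only simple module that it kills has dimension $6$. This module consists of the vectors with coordinate sum zero in the permutation module with basis $e_1,\dots,e_7$. On it,
\[
N_g(e_1+e_4)=2(e_1+e_2+e_3)+3(e_4+e_5)=e_4+e_5\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K$ and let $M$ be the module of Theorem \ref{action}. We must show that $M=0$. Take $\rho$ and $g$ as in Lemma \ref{modules}. By Lemma \ref{fixed} and (\ref{stabilizer}), they are automorphisms of threefolds $X_s$ and $X_t$ respectively. Let $\tilde\rho,\tilde g\in\widetilde{G}$ be the lifts through which they act on $M$. Propositions \ref{prime} and \ref{order6}, together with Lemma \ref{cycles}(1), give the following relations on $M$:
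\begin{equation}\label{relations}
\sum_{i=0}^6\tilde\rho^{\,i}=0,\qquad\sum_{i=0}^5\tilde g^{\,i}=0,\qquad2(1+\tilde g^{\,3})=0.
\end{equation}
Since $6M=0$, we have $M=M[2]\oplus M[3]$, where $M[n]$ is the $n$-torsion submodule.

On $M[2]$ the element $\iota=-1$ acts trivially, so $M[2]$ is an $\mathbb{F}_2[\mathcal{A}_7]$-module. It vanishes by Lemma \ref{modules} and the first two relations.

The action on $M[3]$ induces a homomorphism $\mathcal{A}_7\to\Aut(M[3])/\{\pm1\}$. By the third relation, its kernel contains $g^3\neq1$. As $\mathcal{A}_7$ is simple, the homomorphism is trivial, so $\tilde\rho$ acts as $1$ or $-1$. The first relation then says that $M[3]$ is killed by $7$ or by $1$. Hence $M[3]=0$.
\end{proof}

We turn to the motive.

\begin{lem}\label{product}
The intermediate Jacobian of a GM threefold $X$ associated to $\mathbb{A}$ is isomorphic, as an unpolarized abelian variety, to a product $E_1\times\dots\times E_{10}$ of elliptic curves with complex multiplication by orders of $\mathbb{Q}(\sqrt{-7})$.
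\end{lem}

\begin{proof}
A central extension of $\mathcal{A}_7$ by a group of order $2$ acts on $\Jac(X)$, and its projective representation on the tangent space is $\PP(\mathbb{A})$. This follows from \cite[Theorem 1.1]{DKjac} and \cite[Proposition A.7]{DM}; see \cite[Section 3]{BW}. The tangent representation differs from $\mathbb{A}$ by a character of order at most $2$. By Schur's lemma, the sum of the $360$ conjugates of an element of order $7$ acts on it by the scalar $18(-1\pm\sqrt{-7})$.

The rational span of the period lattice is therefore stable under scalar multiplication by $\mathbb{Q}(\sqrt{-7})$. So $\Jac(X)$ is isogenous to $E^{10}$, where $E$ has complex multiplication by this field. An abelian variety isogenous to a power of a CM elliptic curve is isomorphic to a product of elliptic curves \cite{L,S}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{motive}]
Let $\ell\subset X$ be a line. The cycles $o\times X$, $\ell\times H$, $H\times\ell$ and $X\times o$ are orthogonal projectors, and they define the four Tate summands. Let $\pi$ be $\Delta_X$ minus their sum. Then $\pi={}^t\pi$ and $\pi_*H=0$, and the cohomology of the motive $(X,\pi)$ is $H^3(X,\ZZ)$.

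Take a decomposition (\ref{decomposition}). Then $\pi=\Gamma\circ\pi$, and hence $\pi=\pi\circ{}^t\Gamma\circ\Gamma\circ\pi$. The first projection of each component of $\Gamma$ has dimension at most $2$. Resolve these projections, and multiply them by projective spaces to reach dimension $2$. We obtain a disjoint union $T$ of smooth projective surfaces, a morphism $j\colon T\to X$ and a class $\Gamma'\in\CH_3(T\times X)$ with $\Gamma=\Gamma'\circ j^*$. Thus
\begin{equation}\label{factor}
\pi=\pi\circ j_*\circ\delta\circ j^*\circ\pi,\qquad\text{where }\delta={}^t\Gamma'\circ\Gamma'\in\Pic(T\times T).
\end{equation}

On a component $T'\times T''$, the class $\delta$ defines a homomorphism $\Alb(T')\to\Pic^0(T'')$. The corresponding morphism of integral Hodge structures factors through $H^3(X,\ZZ)$, so this homomorphism factors through $\Jac(X)=\prod E_i$. It is therefore a sum of composites $\Alb(T')\to E_i\to\Pic^0(T'')$, induced by morphisms $f_i'\colon T'\to E_i$ and $f_i''\colon T''\to E_i$. Let $\pi_i$ be the projector defining $\mathfrak{h}^1(E_i)$. By the seesaw principle,
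\[
\delta|_{T'\times T''}=\sum_i(f_i'')^*\circ\pi_i\circ(f_i')_*+C'\times T''+T'\times C''
\]
for some divisors $C'$ and $C''$. The last two terms do not contribute to (\ref{factor}), because $j_*[T']$ and $j_*[T'']$ are multiples of $H$.

So $(X,\pi)\otimes\mathbb{L}^{-1}$ is a direct summand of a finite sum of copies of the $\mathfrak{h}^1(E_i)$. Morphisms between these integral motives are the homomorphisms between the elliptic curves. Direct summands of their sums thus correspond to abelian varieties, and are determined up to isomorphism by their integral Hodge structures. By Lemma \ref{product}, $H^3(X,\ZZ)(1)\cong\bigoplus_iH^1(E_i,\ZZ)$. Hence $(X,\pi)\cong\bigoplus_i\mathfrak{h}^1(E_i)\otimes\mathbb{L}$.
\end{proof}

The method gives a partial result for the threefolds of \cite{DM}, whose sextic has automorphism group $\PSL_2(\mathbb{F}_{11})$. One of them has an automorphism of order $11$, the bound (\ref{bound}) holds, and elements of order $6$ have the same weights as in Table \ref{weights}. So the relations (\ref{relations}) hold with $\rho$ of order $11$, and the argument for $M[3]$ shows that $2\Az(X_K)=0$ for all $K$. These relations do not exclude the simple modules of dimension $5$ in characteristic $2$, and we do not know whether those threefolds have a decomposition of the diagonal.

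\appendix
\section{Character computations}

The ordinary character values below are from \cite{ATLAS}; for $\mathbb{A}$ and $\bw3V_6$, see also \cite[Table 1]{BW}. An element $\rho$ of order $7$ has a lift to $3.\mathcal{A}_7$ of order $7$. Its traces on $V_6$, $\bw3V_6$ and $\mathbb{A}$ are $-1$, $-1$ and $\frac12(-1\pm\sqrt{-7})$. We choose the primitive seventh root of unity $\zeta$ so that the last trace is $\zeta+\zeta^2+\zeta^4$.

An element $g$ of order $6$ has a lift of order $6$ for which the traces of $(g,g^2,g^3)$ are $(2,0,2)$ on $V_6$, $(2,2,-4)$ on $\bw3V_6$ and $(1,1,-2)$ on $\mathbb{A}$. The orthogonality relations for cyclic groups give Table \ref{weights}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
$\begin{array}{|r|ccccccc|cccccc|}
\hline
&\multicolumn{7}{c|}{\rho\text{ of order }7}&\multicolumn{6}{c|}{g\text{ of order }6}\\
\text{Weight}&0&1&2&3&4&5&6&0&1&2&3&4&5\\
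\hline
V_6&0&1&1&1&1&1&1&2&1&1&0&1&1\\
\bw3V_6&2&3&3&3&3&3&3&4&4&2&4&2&4\\
\mathbb{A}&1&2&2&1&2&1&1&2&2&1&2&1&2\\
\hline
\end{array}$
\medskip
\caption{Multiplicities of the eigenvalues.}\label{weights}
\end{table}

The group $\mathcal{A}_7$ has six simple modules over $\overline{\mathbb{F}}_2$, of dimensions $1,4,4,6,14,20$ \cite{JLPW}. Table \ref{brauer} gives the value at $\rho$ of each Brauer character $\chi$. The dimension of the space of $\rho$-invariants is $\frac17\big(\chi(1)+6\operatorname{Re}\chi(\rho)\big)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
$\begin{array}{|r|cccccc|}
\hline
\chi(1)&1&4&4&6&14&20\\
\hline
\chi(\rho)&1&\frac12(1+\sqrt{-7})&\frac12(1-\sqrt{-7})&-1&0&-1\\
\rho\text{-invariants}&1&1&1&0&2&2\\
\hline
\end{array}$
\medskip
\caption{Simple modules of $\mathcal{A}_7$ in characteristic $2$.}\label{brauer}
\end{table}

\end{document}
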